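\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Exact BCS-BEC crossover at an orbital Feshbach resonance dressed in a single manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A Raman coupling on the ground manifold alone can drive alkaline-earth(-like) atoms through an orbital Feshbach resonance. The resulting BCS-BEC crossover has been described by mean-field theory. Here we treat it without any many-body approximation. For zero-range singlet interactions, we prove that the pressure never exceeds that of a single-channel gas with the energy-dependent scattering length. The ground-state energy of $N$ pairs is exactly $N$ times the dressed dimer energy, and the chemical potential crosses the threshold in an explicit window of Raman couplings. In the dilute limit, the equation of state at any population imbalance converges to that of the single-channel gas. The comparison inequality and the exact $N$-pair energy also hold in a lattice model with all four spin channels and arbitrary triplet repulsion.
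\end{abstract}
\maketitle

\section{Introduction}

Magnetic Feshbach resonances carry alkali Fermi gases from BCS pairing to a Bose-Einstein condensate (BEC) of dimers~\cite{Chin}. Alkaline-earth(-like) atoms have no electronic spin in the ground state. For them, this role is played by the orbital Feshbach resonance (OFR) between a $^1S_0$ ($g$) atom and a $^3P_0$ ($e$) atom~\cite{Zhang,Pagano,Hofer}. The two nuclear spins form a singlet with scattering length $a_+$, or a triplet with scattering length $a_-$. Unequal spin splittings of $g$ and $e$ separate an open channel from a closed one and move the singlet dimer through threshold. The closed threshold is so near that the closed channel must be described by two further species of fermions.

Deng, Zhang and Yi showed that laser coupling shifts the OFR~\cite{DZY}. Han and Deng then proposed to couple only the $g$ manifold~\cite{HD}. At zero magnetic field they found a dimer energy quadratic in the Raman coupling $\Omega$, and a BCS-BEC crossover in mean-field theory. For the undressed OFR, pair fluctuations have been included~\cite{Xu,He,Mondal} and contact relations are known~\cite{Contacts}. He \emph{et al.} expected the universal equation of state to return at low density, and found this in a Gaussian approximation~\cite{He}. These works neither control the true equation of state nor exclude bound clusters or collapse. Even for the ordinary two-component gas, stability was proved only recently, by Goto~\cite{Goto}, using Lieb's spin-reflection positivity~\cite{Lieb}.

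In this paper, we establish the Raman-driven crossover for the exact ground state. Our many-body input is Goto's bound. The new step is to apply it to the closed channel, whose two species are equally populated by spin conservation, so that the bound is sharp. This eliminates the closed channel at every density (Result~1). It makes the dimer formula of Ref.~\cite{HD} exact for any number of pairs and locates the crossover (Result~2). Together with a matching trial state, it identifies the whole dilute equation of state (Result~3). These three results concern the singlet interaction, which alone determines the shallow dimer and the zero-field mean-field solution of Ref.~\cite{HD}. Result~4 adds repulsion in all other channels on a lattice.

Section II defines the model and solves the two-body problem. Section III treats the crossover, and Sec.~IV the lattice model.

\section{FEW-BODY CALCULATION}

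\subsection{Dressed channels}

We set $\hbar=m=1$. Co-propagating Raman beams with frequency difference $\omega$ couple the nuclear spin states of $g$. Collisions are invariant under any common unitary transformation of the nuclear spins~\cite{Gorshkov}, so both manifolds can be viewed in the frame rotating at $\omega$. We choose $\omega$ equal to the Zeeman splitting $\Delta_e$ of the $e$ manifold. The spin Hamiltonian of $e$ then vanishes, and that of $g$ is a constant Hermitian matrix.

Take two eigenvectors $|1\rangle,|2\rangle$ of this matrix, with $|2\rangle$ higher by $\delta\ge0$. For two Zeeman levels of $g$, split by $\Delta_g$ and coupled with strength $\Omega$,
\begin{equation}
\delta=\sqrt{(\Delta_g-\Delta_e)^2+4\Omega^2}.
\end{equation}
The zero-field case of Ref.~\cite{HD} is $\delta=2\Omega$, and the undressed OFR is $\Omega=0$.

We load $N$ atoms in $|g1\rangle$ and $M$ atoms in $|e2\rangle$, and call these states open ($o$). The states $|g2\rangle$ and $|e1\rangle$ are called closed ($c$). The number of atoms in each spin eigenstate, summed over $g$ and $e$, is conserved. Hence no other spin state is ever populated, whatever the nuclear spin. Moreover, the number of closed $g$ atoms always equals the number of closed $e$ atoms. We call this number $j$ and work in this sector throughout. Measured from the open threshold, the spin energy is $\delta j$. With a suitable phase for $|e1\rangle$, the singlet is $(|oo\rangle+|cc\rangle)/\sqrt2$.

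\subsection{Zero-range energy}

Label the $g$-$e$ pairs by $p$, with separation $r_p$ and midpoint $\mathbf R_p$. The total kinetic energy is $K=-\nabla^2_{\mathbf r_p}+K_p$, where $K_p$ acts on $\mathbf R_p$ and on the other atoms. Fix a smooth function $\theta$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. We call a wave function \emph{admissible} if it is antisymmetric within $g$ and within $e$, and
\begin{equation}
\Psi=w+\sum_p\frac{\theta(r_p)}{r_p}\,\xi_p .
\end{equation}
Here $w$ and $\xi_p$ are smooth with compact support, and $\xi_p$ depends only on $\mathbf R_p$ and the other atoms. Any smooth, compactly supported profile equal to $1$ near the origin may replace $\theta$ without changing this class.

Near a contact, $\Psi=\xi_p/r_p+b_p+o(1)$. Define
\begin{align}
t[\Psi]&=\langle\Psi,K\Psi\rangle'-4\pi\sum_p\langle\xi_p,b_p\rangle,\label{t}\\
\Xi[\Psi]&=4\pi\sum_p\|\xi_p\|^2 .
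\end{align}
The prime means that $K$ is applied pointwise away from the contacts. All integrals converge absolutely.

Without spin labels, the \emph{single-channel gas} with inverse scattering length $\gamma$ has the energy
\begin{equation}
q_\gamma[\psi]=t[\psi]-\gamma\,\Xi[\psi].
\end{equation}
This reduces to $\langle\psi,K\psi\rangle'$ under the Bethe-Peierls condition $b_p=-\gamma\xi_p$. For $\lambda>0$, an admissible $\psi$ differs from $4\pi(K+\lambda)^{-1}\sum_p\xi_p\delta^3(\mathbf r_p)$ by an $H^2$ function, and Green's formula identifies $q_\gamma$ with the Skornyakov--Ter-Martirosyan form. Theorem 1.1 of Ref.~\cite{Goto} states, in our units, that for all $N,M\ge1$
\begin{equation}\label{goto}
q_\gamma[\psi]\ge-\frac{2NM}{N+M}\max(\gamma,0)^2\,\|\psi\|^2 .
\end{equation}
If one species is absent, $q_\gamma\ge0$ trivially.

For the \emph{dressed gas}, $\Psi$ carries the labels $o,c$, and each $\xi_p$ must be a singlet in the spins of the pair $p$. With $a_+>0$, the energy is
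\begin{equation}\label{Q}
Q[\Psi]=t[\Psi]-\frac{\Xi[\Psi]}{a_+}+\delta\,\langle\Psi,j\Psi\rangle .
\end{equation}
Let $E_L(N,M)$ be the infimum of $Q$ over normalized admissible functions supported in an open cube of side $L$. The value $L=\infty$ means all of space. A superscript $s$ marks the corresponding single-channel quantities.

\subsection{Scattering length and dimer energy}

For one pair, take $\Psi=F(\mathbf R)[h_o(r)|oo\rangle+h_c(r)|cc\rangle]/r$ with $\|F\|=1$ and real profiles obeying $h_o(0)=h_c(0)=1$. Integration by parts gives
\begin{equation}\label{two}
\frac{Q[\Psi]}{\|\Psi\|^2}=\frac{\|\nabla F\|^2}{4}+\frac{\int(h_o'^2+h_c'^2+\delta h_c^2)\,dr-2/a_+}{\int(h_o^2+h_c^2)\,dr}.
\end{equation}
This expression is continuous in the $H^1$ norm, so $H^1$ functions may be used in variational bounds.

A stationary profile obeys $h_o'(0)+h_c'(0)=-2/a_+$. At energy $z<\delta$ we have $h_c=e^{-\sqrt{\delta-z}\,r}$. The open channel therefore has the energy-dependent inverse scattering length
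\begin{equation}\label{gamma}
\gamma(z)=-h_o'(0)=\frac{2}{a_+}-\sqrt{\delta-z}.
\end{equation}
The resonance lies at $\delta_r=4/a_+^2$. Solving $\sqrt{-z}=\gamma(z)$ gives the dimer energy, which we continue by zero beyond resonance:
\begin{equation}\label{E2}
E_2=-\frac1{a_+^2}\max\Big(1-\frac{\delta}{\delta_r},0\Big)^2 .
\end{equation}
At zero field and $\delta<\delta_r$, adding the threshold $-\Omega$ gives $-1/a_+^2-a_+^2\Omega^2/4$, as found in Ref.~\cite{HD}.

We also need the cost of confining a dimer. For $\delta<\delta_r$, put $k_o=\sqrt{-E_2}$ and $k_c=\sqrt{\delta-E_2}$, so that $k_o+k_c=2/a_+$. Choose $h_\alpha=e^{-k_\alpha r}f(r)$, where $f=\cos(\pi r/\ell)$ for $r<\ell/2$ and $f=0$ beyond. Then
\[
\int(h_\alpha'^2+k_\alpha^2h_\alpha^2)\,dr=k_\alpha+\int e^{-2k_\alpha r}f'^2\,dr .
\]
Since the exponential decreases, the last integral is at most $(\pi/\ell)^2\int h_\alpha^2\,dr$. Let $F$ be the lowest Dirichlet mode of a cube of side $\ell/2$, which costs $3\pi^2/\ell^2$. Both atoms then stay in a cube of side $\ell$, and
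\begin{equation}\label{cube}
E_\ell(1,1)\le E_2+4\pi^2/\ell^2 .
\end{equation}
For $\delta\ge\delta_r$, two free atoms give the same bound.

\section{BCS-BEC CROSSOVER}

\subsection{Eliminating the closed channel}

Expand $\Psi$ in spin configurations. Each configuration divides the atoms into an open and a closed group. The singlet has no $oc$ or $co$ component, so contact singularities occur only within a group.

Now fix the positions of the closed atoms, away from their mutual contacts. As a function of the open positions, the component is an admissible single-channel function, with the same $\xi_p$ and $b_p$ for open pairs. The same holds with the groups exchanged.

Let $t_o$ and $\Xi_o$ be the single-channel functionals of the open group, integrated over the closed positions and summed over configurations. Define $t_c$ and $\Xi_c$ likewise. Both terms of Eq.~(\ref{t}) split between the groups, so Fubini's theorem gives $t=t_o+t_c$ and $\Xi=\Xi_o+\Xi_c$.

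The $oo$ and $cc$ components of a singlet are equal, so $\Xi_o=\Xi_c$. For any $z<\delta$ we can thus rewrite Eq.~(\ref{Q}) as
\begin{align}
Q={}&\big[t_o-\gamma(z)\Xi_o\big]+z\langle j\rangle\nonumber\\
&+\big[t_c-\sqrt{\delta-z}\;\Xi_c+(\delta-z)\langle j\rangle\big],
\end{align}
where $\langle j\rangle=\langle\Psi,j\Psi\rangle$. The closed group contains $j$ atoms of each species. By Eq.~(\ref{goto}) with $N=M=j$ and $\gamma=\sqrt{\delta-z}$, the last bracket is nonnegative.

\medskip\noindent\textbf{Result 1.} \emph{For all $N,M$, all admissible $\Psi$ and all $z<\delta$,}
\begin{equation}\label{main}
Q[\Psi]\ge t_o-\gamma(z)\Xi_o+z\langle j\rangle .
\end{equation}
\emph{Consequently, for every $L\le\infty$,}
\begin{equation}\label{minj}
E_L(N,M)\ge\min_j\big\{E^s_L\big(N-j,M-j;\gamma(z)\big)+zj\big\}.
\end{equation}

Subtract $\mu_gN+\mu_eM$ from Eq.~(\ref{minj}) and choose $z=\mu_g+\mu_e$. The zero-temperature pressures, defined by $P=\sup_{N,M}(\mu_gN+\mu_eM-E_L)/L^3$, then obey
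\begin{equation}\label{press}
P(\mu_g,\mu_e)\le P^s\big(\mu_g,\mu_e;\gamma(\mu_g+\mu_e)\big)
\end{equation}
whenever $\mu_g+\mu_e<\delta$. The familiar use of an energy-dependent scattering length is therefore a rigorous bound at every density.

Taking $z=0$ in Eq.~(\ref{minj}) and using Eq.~(\ref{goto}) also proves stability:
\begin{equation}\label{stab}
E_L(N,M)\ge-\tfrac12\max(\gamma(0),0)^2(N+M).
\end{equation}
The case $\delta=0$ is included, since the argument also allows $z=\delta$.

\subsection{Thermodynamic limit}

We next show that energies in disjoint regions are subadditive. Reference~\cite{Goto} proves this for one channel; the following argument covers both gases.

Let $\Psi^A$ and $\Psi^B$ be normalized, admissible and supported in disjoint regions. Their product is not admissible, because it contains terms $1/(r_pr_{p'})$. We remove these with a logarithmic cutoff. For either factor, put
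\[
d_k=\sum_p\theta(2^kr_p)\,\xi_p/r_p .
\]
Then $\Psi=w+d_0$, and $\Psi-d_k$ is smooth for every $k$. Write $Q(\cdot,\cdot)$ for the sesquilinear form of $Q$. With a constant $C$ independent of $k$ and $l$,
\begin{gather}
|\langle d_k,d_l\rangle|\le C2^{-\max(k,l)},\quad |\langle w,d_k\rangle|\le C2^{-k},\nonumber\\
|Q(d_k,d_l)|\le C\ \ (k\ne l),\quad |Q(d_k,d_k)|\le C2^k,\nonumber\\
|Q(w,d_k)|+|Q(d_k,w)|\le C.\label{est}
\end{gather}

The first line follows by direct integration. For the others, note that $Kd_l$ consists of a part bounded in $L^2$ and the terms $-4^l\theta''(2^lr_p)\xi_p/r_p$, which are bounded in $L^1(d^3r_p)$. These give bounded contributions against $w$ and against pairs $p'\ne p$. The $b_p$ terms are bounded too. Against the same pair $p$ they give a multiple of
\[
4^l\int\theta(2^kr)\,\theta''(2^lr)\,dr .
\]
This is $O(2^k)$ for $k=l$. It vanishes for $k\neq l$, because the first factor is then constant on the support of the second.

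Now define
\[
\Phi_J=\Psi^A\otimes\Psi^B-\frac1J\sum_{k=J+1}^{2J}d_k^A\otimes d_k^B .
\]
This is the average over $k$ of
\[
(\Psi^A-d_k^A)\otimes\Psi^B+d_k^A\otimes(\Psi^B-d_k^B).
\]
Each product here has one smooth factor, so $\Phi_J$ is admissible after antisymmetrization. For large $J$ its factors remain in their own regions, and antisymmetrization only adds copies with disjoint supports.

On such products the form equals $Q^A\otimes1+1\otimes Q^B$. By Eq.~(\ref{est}), the subtracted sum has energy $O(1/J)$, and its cross terms with $\Psi^A\otimes\Psi^B$ are $O(2^{-J})$. Its norm tends to zero. Hence the energy of $\Phi_J$ tends to $Q[\Psi^A]+Q[\Psi^B]$, which proves subadditivity.

Subadditivity and Eq.~(\ref{stab}) are the inputs of the standard construction of the thermodynamic limit~\cite{Ruelle}. One fills a large cube with smaller ones and places the leftover atoms, as a free gas, in a thin slab. It follows that $E_L/L^3$ converges at positive densities to $\mathcal E(n_g,n_e)$. This is the largest convex function on $n_g,n_e\ge0$ satisfying
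\begin{equation}\label{conv}
\mathcal E(N/L^3,M/L^3)\le E_L(N,M)/L^3
\end{equation}
for all $L,N,M$. The same holds for $\mathcal E^s$.

Both functions lie between the stability bound and the free-gas energy. Being convex, they are locally Lipschitz at positive densities, uniformly when the inverse scattering length stays bounded. They are also concave in that parameter, as infima of affine functions.

\subsection{Exact energy and chemical potential}

Let $N=M$ and choose $z=E_2$ in Eq.~(\ref{minj}). Below resonance $\gamma(E_2)=\sqrt{-E_2}$, and beyond it $\gamma(0)\le0$. In both cases Eq.~(\ref{goto}) bounds the open group below by $(N-j)E_2$. Thus $E_L(N,N)\ge NE_2$.

Conversely, place one pair in each of $N$ disjoint cubes, and use Eq.~(\ref{cube}) and subadditivity. Letting $\ell\to\infty$ gives equality in free space. Choosing $\ell=n^{-1/3}$ in Eq.~(\ref{conv}) gives an upper bound at pair density $n$.

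Let $\mu$ be the pair chemical potential, that is, either one-sided derivative of $\mathcal E(n,n)$. Convexity gives
\[
\frac{\mathcal E(n,n)}{n}\le\mu\le\frac{\mathcal E(2n,2n)-\mathcal E(n,n)}{n}.
\]
With $k_F=(6\pi^2n)^{1/3}$ we have $2^{5/3}4\pi^2n^{2/3}<9k_F^2$. This proves the following.

\medskip\noindent\textbf{Result 2.} \emph{For every $\delta\ge0$, every $N$ and every $n>0$,}
\begin{gather}
E_\infty(N,N)=NE_2,\label{exact}\\
nE_2\le\mathcal E(n,n)\le nE_2+4\pi^2n^{5/3},\\
E_2\le\mu<E_2+9k_F^2 .
\end{gather}
\emph{In particular, $\mu<0$ for $\delta\le\delta_r(1-3k_Fa_+)$, and $\mu\ge0$ for $\delta\ge\delta_r$.}

\medskip
No balanced cluster lies below the separated dimers at any Raman coupling. At zero field, the chemical potential rises through the open threshold between $\Omega_r(1-3k_Fa_+)$ and $\Omega_r=2/a_+^2$. This sign change is the signature of the crossover that Ref.~\cite{HD} obtained in mean-field theory.

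\subsection{Equation of state in the dilute limit}

Put $\kappa=\sqrt\delta$, and let $\kappa\to\infty$ at fixed densities and fixed $\gamma=2/a_+-\kappa$. By scaling, this is the limit $k_Fa_+\to0$ with the Raman coupling adjusted to keep $\gamma/k_F$ fixed. It covers the whole crossover.

\emph{Lower bound.} Fix $n_g,n_e>0$. For inverse scattering lengths in $[\gamma,\gamma+1]$, the supporting planes of $\mathcal E^s$ at $(n_g,n_e)$ have uniformly bounded slopes $(\mu_g,\mu_e)$. Choose $z>0$ larger than all the sums $\mu_g+\mu_e$. As $\kappa\to\infty$,
\[
\eta\equiv\gamma(z)-\gamma=\kappa-\sqrt{\kappa^2-z}\to0 .
\]
In Eq.~(\ref{minj}), bound $E_L^s$ from below by Eq.~(\ref{conv}) and then by a supporting plane. The only dependence on $j$ is $(z-\mu_g-\mu_e)j\ge0$. Therefore
\begin{equation}\label{low}
\mathcal E(n_g,n_e)\ge\mathcal E^s(n_g,n_e;\gamma+\eta).
\end{equation}
The right side tends to $\mathcal E^s(n_g,n_e;\gamma)$, since a finite concave function is continuous.

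\emph{Upper bound.} Let $\psi$ be an admissible single-channel function in a cube, with contact amplitudes $\xi_p$. Attach a closed pair to each contact:
\begin{equation}\label{trial}
\Psi=\psi\,|o\cdots o\rangle+\sum_p\frac{h(r_p)}{r_p}\,\xi_p\,|p\rangle .
\end{equation}
In the spin state $|p\rangle$, the pair $p$ is closed and all other atoms are open. The profile $h$ is smooth, equals $1$ near the origin and vanishes for $r\ge\kappa^{-1/2}$.

The function $\Psi$ inherits the antisymmetry of $\psi$, and all its contact amplitudes are singlets. It is therefore admissible, and for large $\kappa$ it is supported in the same cube. The terms of Eq.~(\ref{trial}) have orthogonal spin states, so exactly
\begin{align}
Q[\Psi]={}&q_\gamma[\psi]+\Xi[\psi]\Big(\int(h'^2+\kappa^2h^2)\,dr-\kappa\Big)\nonumber\\
&+4\pi\int h^2dr\sum_p\langle\xi_p,K_p\xi_p\rangle,\\
\|\Psi\|^2={}&\|\psi\|^2+\Xi[\psi]\int h^2dr .
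\end{align}
The infimum of $\int(h'^2+\kappa^2h^2)\,dr$ over our profiles is $\kappa\coth\sqrt\kappa=\kappa+o(1)$. Choose $h$ within $1/\kappa$ of this infimum, so that $\int h^2dr=O(1/\kappa)$. Then $Q[\Psi]\to q_\gamma[\psi]$ and $\|\Psi\|\to\|\psi\|$.

Hence $\limsup_\kappa E_L(N,M)\le E^s_L(N,M;\gamma)$ in each fixed cube. By Eq.~(\ref{conv}), the same quantity divided by $L^3$ bounds $\limsup_\kappa\mathcal E(N/L^3,M/L^3)$. Now let $L\to\infty$ and use the uniform Lipschitz bound in the densities. This gives $\limsup_\kappa\mathcal E\le\mathcal E^s$, which matches Eq.~(\ref{low}).

\emph{Excited levels.} Fix $L,N,M$, and let $\lambda_k$ and $\lambda_k^s$ be the $k$th min-max levels of $Q$ and $q_\gamma$. The map (\ref{trial}) is linear and injective, and the convergence above is uniform on the unit sphere of any finite-dimensional space. Thus $\limsup\lambda_k\le\lambda_k^s$.

For the converse, let $\Psi_0$ be the $j=0$ part of $\Psi$. By Eq.~(\ref{goto}), there is a constant $C$ with $q_{\gamma'}\ge-C\|\cdot\|^2$ for all $\gamma'\le\gamma+1$ and at most $N+M$ atoms. Fix $z>0$ and take $\kappa$ so large that $\eta<1$. Since $q_{\gamma+\eta}=(1-\eta)q_\gamma+\eta q_{\gamma+1}$, Eq.~(\ref{main}) gives
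\[
Q[\Psi]\ge(1-\eta)q_\gamma[\Psi_0]-\eta C\|\Psi_0\|^2+(z-C)\|\Psi-\Psi_0\|^2 .
\]
Every $k$-dimensional space contains a nonzero $\Psi$ with $q_\gamma[\Psi_0]\ge\lambda_k^s\|\Psi_0\|^2$, possibly with $\Psi_0=0$. Hence
\[
\lambda_k\ge\min\{(1-\eta)\lambda_k^s-\eta C,\;z-C\}.
\]
Let $\kappa\to\infty$ and then $z\to\infty$.

\emph{Closed population.} The density of closed pairs is the Hellmann-Feynman derivative $n_c=\partial\mathcal E/\partial\delta$ at fixed $a_+$, taken from either side. Concavity makes the convergence of $\mathcal E$ locally uniform in $\gamma$. Replace $\delta$ by $\kappa^2+2\kappa x$ at fixed $a_+$. The energy density is concave in $x$ and converges to $\mathcal E^s(\gamma-x)$. Derivatives of concave functions converge wherever the limit is differentiable, so $2\kappa n_c\to-\partial_\gamma\mathcal E^s$.

\medskip\noindent\textbf{Result 3.} \emph{For all real $\gamma$ and all $n_g,n_e>0$,}
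\begin{equation}\label{univ}
\lim_{\kappa\to\infty}\mathcal E(n_g,n_e)=\mathcal E^s(n_g,n_e;\gamma).
\end{equation}
\emph{In a fixed cube with fixed atom numbers, $\lambda_k\to\lambda_k^s$ for every $k$. Wherever $\mathcal E^s$ is differentiable in $\gamma$,}
\begin{equation}
8\pi\kappa\,n_c\to\mathcal C\equiv-4\pi\,\partial_\gamma\mathcal E^s .
\end{equation}

Equation~(\ref{univ}) proves, for the singlet model, the low-density behavior expected in Ref.~\cite{He}. It extends that statement to the whole crossover and to arbitrary imbalance. On resonance, the balanced dilute gas has the exact Bertsch parameter. Its value is $0.376(4)$ as measured in $^6$Li~\cite{Ku}, against $0.59$ in mean-field theory.

The quantity $\mathcal C$ is Tan's contact density~\cite{Tan}. It can thus be read from the population of the upper dressed state of $g$. The analogous relation for a molecular closed channel is due to Werner, Tarruell and Castin~\cite{WTC}.

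\section{FOUR-CHANNEL LATTICE MODEL}

In $^{173}$Yb the triplet and intraorbital scattering lengths are positive. To include such repulsion, we put the atoms on a cubic lattice of unit spacing, with dispersion $\epsilon_{\mathbf k}=\sum_{i=1}^3(1-\cos k_i)$.

Let $A_{ox}$ and $A_{cx}$ annihilate an open and a closed $g$-$e$ pair on site $x$. The singlet operator is $(A_{ox}+A_{cx})/\sqrt2$, and one triplet operator is $(A_{ox}-A_{cx})/\sqrt2$. The other two triplets consist of one open and one closed atom. We give the singlet the on-site energy $U_+$, and all three triplets the energy $U_-\ge0$. Then
\begin{equation}
H=K_o+K_c+\delta j+\sum_{x}\sum_{\alpha,\beta=o,c}\mathsf U_{\alpha\beta}A_{\alpha x}^\dagger A_{\beta x}+W .
\end{equation}
Here $K_o$ and $K_c$ are the kinetic energies of the two groups. The matrix $\mathsf U$ has diagonal entries $U_0=(U_++U_-)/2$ and off-diagonal entries $U_1=(U_+-U_-)/2$. The term $W\ge0$ collects the other two triplets and arbitrary on-site $g$-$g$ and $e$-$e$ repulsions.

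Define
\[
\chi(s)=\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\,\frac1{2\epsilon_{\mathbf k}+s},\qquad \chi_0=\chi(0).
\]
The scattering lengths are given by $4\pi a_\pm=U_\pm/(1+U_\pm\chi_0)$. We assume $U_+<-1/\chi_0$, so that $a_+>0$.

Proposition 2.1 of Ref.~\cite{Goto} states the following for a two-component Hubbard model with $\nu$ atoms of each species and on-site pair operators $A_x$:
\begin{equation}\label{hub}
K+s\nu\ge\chi(s)^{-1}\sum_xA_x^\dagger A_x\qquad(s>0).
\end{equation}
By continuity it also holds at $s=0$.

Drop $W$ and apply Eq.~(\ref{hub}) to the closed group with $s=\delta-z$. Whenever $D=U_0+1/\chi(\delta-z)$ is positive, completing the square in $A_{cx}$ gives
\begin{equation}\label{latcomp}
H\ge K_o+\Big(U_0-\frac{U_1^2}{D}\Big)\sum_xA_{ox}^\dagger A_{ox}+zj .
\end{equation}
The coupling in parentheses is exactly the one obtained by eliminating the closed channel for two atoms at energy $z$ and zero total momentum.

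For $N=M$ and $z\le0$, we instead apply Eq.~(\ref{hub}) to both groups, with $s=-z$ for the open one. This yields
\begin{gather}
H-zN\ge\sum_{x,\alpha,\beta}\mathsf M_{\alpha\beta}(z)A_{\alpha x}^\dagger A_{\beta x},\\
\mathsf M(z)=\mathsf U+\mathrm{diag}\big(1/\chi(-z),\,1/\chi(\delta-z)\big).\nonumber
\end{gather}
The matrix $\mathsf M(z)$ decreases with $z$ and is positive as $z\to-\infty$. Let $E_2^{\rm lat}$ be the largest $z\le0$ at which it is positive semidefinite. Then $H\ge NE_2^{\rm lat}$.

If $z=E_2^{\rm lat}<0$, then $\mathsf M(z)$ has a null vector $(v_o,v_c)$. The amplitudes
\[
\frac{v_o/\chi(-z)}{2\epsilon_{\mathbf k}-z},\qquad\frac{v_c/\chi(\delta-z)}{2\epsilon_{\mathbf k}+\delta-z}
\]
solve the two-body Schr\"odinger equation at energy $z$ and zero total momentum. Widely separated wave packets of such dimers approach the energy $NE_2^{\rm lat}$. If $E_2^{\rm lat}=0$, widely separated slow atoms do so.

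Finally, the rank-one determinant formula gives
\begin{align}
\det\mathsf M(0)={}&\frac{(1+U_+\chi_0)(1+U_-\chi_0)}{\chi_0\,\chi(\delta)}\nonumber\\
&\times\big\{1-2\pi(a_++a_-)[\chi_0-\chi(\delta)]\big\}.
\end{align}
The prefactor is negative, and $\mathsf M(0)$ has a positive expectation value in the triplet direction. So $\mathsf M(0)$ is positive semidefinite exactly when the last factor is nonpositive.

\medskip\noindent\textbf{Result 4.} \emph{For arbitrary triplet and intraorbital repulsions, the comparison (\ref{latcomp}) holds whenever $z<\delta$ and $D>0$. For every $N$, the ground-state energy of $N$ pairs on the infinite lattice is exactly $NE_2^{\rm lat}$. It is negative if and only if}
\begin{equation}\label{latres}
2\pi(a_++a_-)\,[\chi_0-\chi(\delta)]<1 .
\end{equation}

For $\delta\ll1$ we have $\chi_0-\chi(\delta)\simeq\sqrt\delta/4\pi$. When $a_+$ is large compared with the lattice spacing, the zero-field resonance therefore lies at $\Omega\simeq2/(a_++a_-)^2$. For the $^{173}$Yb parameters of Ref.~\cite{HD}, this continuum expression is $2.69$ times the clock-photon recoil energy, which is their four-channel two-body value. Result~4 shows that the two-body resonance is also the exact point at which binding ends for any number of pairs.

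\section{CONCLUSION}

We have shown that the crossover driven by single-manifold Raman dressing is a property of the exact ground state. The dressed dimers never bind into larger balanced clusters. At every density, the gas is bounded by a single-channel gas with the energy-dependent scattering length, and in the dilute limit the two equations of state coincide.

The results require the detuning $\omega=\Delta_e$ and the spin sector reached from the open channel. Neither model contains the deep triplet dimer of real atoms, relative to which the crossover is metastable~\cite{He}. Equation~(\ref{univ}) is proved only for the singlet model, without a two-sided rate of convergence. We have not proved superfluid long-range order.

\begin{thebibliography}{99}
\bibitem{Chin} C. Chin, R. Grimm, P. Julienne, and E. Tiesinga, Rev. Mod. Phys. \textbf{82}, 1225 (2010).
\bibitem{Zhang} R. Zhang, Y. Cheng, H. Zhai, and P. Zhang, Phys. Rev. Lett. \textbf{115}, 135301 (2015).
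\bibitem{Pagano} G. Pagano \emph{et al.}, Phys. Rev. Lett. \textbf{115}, 265301 (2015).
\bibitem{Hofer} M. H\"ofer \emph{et al.}, Phys. Rev. Lett. \textbf{115}, 265302 (2015).
\bibitem{DZY} T.-S. Deng, W. Zhang, and W. Yi, arXiv:1705.07367.
\bibitem{HD} Z. Han and T.-S. Deng, arXiv:1808.07578.
\bibitem{Xu} J. Xu, R. Zhang, Y. Cheng, P. Zhang, R. Qi, and H. Zhai, Phys. Rev. A \textbf{94}, 033609 (2016).
\bibitem{He} L. He, J. Wang, S.-G. Peng, X.-J. Liu, and H. Hu, arXiv:1606.00188.
\bibitem{Mondal} S. Mondal, D. Inotani, and Y. Ohashi, arXiv:1709.00154.
\bibitem{Contacts} \emph{Universal relations of strongly interacting Fermi gases with multiple scattering channels}, arXiv:1606.03299.
\bibitem{Goto} Y. Goto, \emph{Stability and thermodynamic limit of $N+M$ fermion systems with point interactions}, arXiv:2612.22150.
\bibitem{Lieb} E. H. Lieb, Phys. Rev. Lett. \textbf{62}, 1201 (1989).
\bibitem{Gorshkov} A. V. Gorshkov \emph{et al.}, Nat. Phys. \textbf{6}, 289 (2010).
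\bibitem{Ruelle} D. Ruelle, \emph{Statistical Mechanics: Rigorous Results} (Benjamin, New York, 1969).
\bibitem{Ku} M. J. H. Ku, A. T. Sommer, L. W. Cheuk, and M. W. Zwierlein, Science \textbf{335}, 563 (2012).
\bibitem{Tan} S. Tan, Ann. Phys. (N.Y.) \textbf{323}, 2971 (2008).
\bibitem{WTC} F. Werner, L. Tarruell, and Y. Castin, Eur. Phys. J. B \textbf{68}, 401 (2009).
\end{thebibliography}

\end{document}
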